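\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\inn}{Inn}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\se}{\mathrm{ss}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The number of generators of infinitely iterated wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 20F05; Secondary 20E18, 20E22, 20P05.}
\keywords{Generation; wreath product; profinite group; probability}

\begin{abstract}
Let $W_\infty$ be the inverse limit of the iterated permutational wreath products of an arbitrary sequence of finite permutation groups. We give an exact formula for the minimal number of topological generators of $W_\infty$, and we deduce a necessary and sufficient condition for finite generation that does not assume transitivity. Neither result depends on the classification of the finite simple groups. We also express the probability of generating $W_\infty$ as an infinite product.
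\end{abstract}

\maketitle

\section{Introduction}

For each $i\in\N$ let $G_i$ be a permutation group on a finite non-empty set $X_i$. The permutational wreath products $W_l=G_l\wr\cdots\wr G_2\wr G_1$ form an inverse system, whose limit is the profinite group
$$W_\infty=\varprojlim_l W_l .$$
We write $d(G)$ for the minimal number of (topological) generators of a finite or profinite group $G$, allowing the value $\infty$.

Suppose for the moment that $G_i$ is transitive of degree $n_i$. Extending a theorem of Bondarenko \cite{bond}, Detomi and Lucchini \cite{DL} showed that $d(W_\infty)$ is finite precisely when $\prod_i G_i/G_i'$ is finitely generated and $d(G_i)\le d\cdot n_1\cdots n_{i-1}$ for some integer $d$ and all $i>1$. Combined with their later estimate \cite{DL2}, their proof gives
$$d(W_\infty)\le\max\big(d+2,\,d(G_1)\big)+d\Big(\prod_i G_i/G_i'\Big).$$
The exact number of generators has been found for particular families. These are non-abelian simple groups (Bhattacharjee \cite{bhat}, Quick \cite{quick}), abelian groups (Woryna \cite{wor}), alternating, symmetric and cyclic groups in their natural actions (Lu and Quick \cite{LQ}), and almost simple groups acting regularly (Lu \cite{lu}). Intransitive groups were considered by Burger and Mozes \cite{BM} in the case of a constant sequence $G_i=G\ne1$. There $W_\infty$ is finitely generated if and only if $G$ is perfect and has no fixed points.

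In this paper we determine $d(W_\infty)$ for every sequence, transitive or not. For a finite group $G$, let $G^\ab=G/G'$ and let $G^\se$ be the largest quotient of $G$ which is \emph{semisimple}, that is, a direct product of non-abelian simple groups. Let $o_i$ be the number of orbits of $G_i$, let $f_i$ be the number of its fixed points and let $m_i$ be the length of a shortest orbit. With empty products of integers equal to $1$, put
$$A_i=\prod_{j\ge i}(G_j^\ab)^{o_i\cdots o_{j-1}},\qquad
\Sigma_i=\prod_{j\ge i}(G_j^\se)^{f_i\cdots f_{j-1}},\qquad
V_i=(A_{i+1}\times\Sigma_{i+1})\wr G_i .$$

\begin{thm}\label{main}
For every sequence $(G_i)_{i\in\N}$ of finite permutation groups,
$$d(W_\infty)=1+\sup_{i\ge1}\left\lceil\frac{d(V_i)-1}{m_1\cdots m_{i-1}}\right\rceil .$$
\end{thm}

Finite sequences are included, since they can be continued with trivial groups of degree $1$. If the groups are transitive of degrees $n_i\ge2$, then $m_i=n_i$ and $V_i=(G_{i+1}^\se\times\prod_{j>i}G_j^\ab)\wr G_i$. We also compute the numbers $d(V_i)$, in terms of the first cohomology of $G_i$ and of Hall's Eulerian functions. This turns the inequality $d(W_\infty)\le d$ into a list of explicit numerical conditions (Theorem \ref{explicit}).

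A first consequence is that transitivity can be removed from the theorem of Detomi and Lucchini. For an orbit $O$ of a group $K$ on a finite set, let $a(O)$ be the number of orbits that are isomorphic to $O$ as $K$-sets.

\begin{thm}\label{char}
The group $W_\infty$ is finitely generated if and only if there is a positive integer $d$ such that
\begin{enumerate}
\item $d(A_1)\le d$;
\item $d(G_i)\le d\cdot m_1\cdots m_{i-1}$ for every $i$;
\item $d\big(\Sigma_{i+1}^{\,a(O)}\big)\le d\cdot m_1\cdots m_{i-1}|O|$ for every $i$ and every orbit $O$ of $G_i$.
\end{enumerate}
\end{thm}

For transitive groups (3) follows from (2), and for a constant sequence we recover the criterion of Burger and Mozes. In general (3) cannot be dropped. For instance, if $G_i=\alt(5)$ acts on $a_i$ disjoint copies of its natural set, then (1) and (2) always hold, but $W_\infty$ is finitely generated if and only if $\log a_i=O(5^i)$.

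In the transitive case the semisimple factors have little influence on the formula.

\begin{cor}\label{trans}
Let $G_1,G_2,\dots$ be a finite or infinite sequence of at least two transitive groups, of degrees $n_i\ge2$, and set
$$\lambda=1+\sup_{i}\left\lceil\frac{d(A_{i+1}\wr G_i)-1}{n_1\cdots n_{i-1}}\right\rceil,
\qquad D=\max\big(2,\,d(A_2\wr G_1)\big).$$
\begin{enumerate}
\item We have $\lambda\le d(W_\infty)\le\lambda+1$.
\item If $d(G_{i+1}^\se)+\log_{60}(2n_i)\le1+(\lambda-1)n_1\cdots n_i$ for all $i$, then $d(W_\infty)=\lambda$.
\item If $d(G_i)\le D$ for all $i\ge2$, then $d(W_\infty)=D$.
\end{enumerate}
\end{cor}

The hypothesis of (3) holds whenever $d(G_i)\le\max(2,d(G_i^\ab))$ for $i\ge2$. This is true of $2$-generated groups and of nilpotent groups. It is also true of almost simple groups, which are $3$-generated, and $2$-generated unless they map onto $C_2^3$ \cite{DVL}. So the reduction of $d(W_\infty)$ to $d(A_2\wr G_1)$, which is the key step in \cite{LQ} and \cite{lu}, is valid for any mixture of such groups, in any transitive actions, and for arbitrary $G_1$. On the other hand, both values in (1) occur. We will see that $\alt(5)^t\wr C_2$ is $2$-generated exactly when $t\le815$, although $\lambda=2$ for all $t\le1668$.

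The proof of Theorem \ref{main} rests on a formula for a single wreath product. For $H$ soluble and $K$ transitive of degree $n$, Lucchini \cite[Theorem 2]{luc} proved that $d(H\wr K)=\max\big(d(H^\ab\wr K),\,1+\lceil(d(H)-1)/n\rceil\big)$. We show in Theorem \ref{wreath} that this becomes true for all finite $H$ and $K$ once $H^\ab$ is replaced by $H^\ab\times H^\se$ and $n$ by the length of a shortest orbit. In place of the crowns used in \cite{DL}, we apply Gasch\"utz's lifting lemma to the point stabilizers in a free group. The classification of the finite simple groups enters our proofs only through Proposition \ref{bounds}(2), which is used for parts (2) and (3) of Corollary \ref{trans}.

The same argument counts generating tuples. In Proposition \ref{product} we obtain a product formula for the probability of generating $W_\infty$. Burger and Mozes proved that their groups, when finitely generated, are generated with positive probability by sufficiently many random elements. We show that $d(G\wr G)$ elements are enough, which is best possible.

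\section{Lifting generators}

For a finite group $G$, let $\varphi_G(d)$ be the number of generating $d$-tuples of $G$, and let $P_G(d)=\varphi_G(d)/|G|^d$. We will use two classical facts.

\begin{lemma}[Gasch\"utz \cite{g1}]\label{gas}
Let $N$ be a normal subgroup of a finite group $G$ and let $F$ be free of rank $d$. Every epimorphism $F\to G/N$ lifts to exactly $\varphi_G(d)/\varphi_{G/N}(d)$ epimorphisms $F\to G$. In particular it has a surjective lift if and only if $d\ge d(G)$.
\end{lemma}

\begin{lemma}[Hall \cite{hall}]\label{hall}
A homomorphism to a finite semisimple group is surjective if and only if its projections to the simple factors are surjective and have pairwise distinct kernels. In particular, for $S$ non-abelian simple, $d(S^t)\le d$ if and only if $t\le\varphi_S(d)/|\aut S|$.
\end{lemma}

For a finite group $H$ we set
$$H^*=H^\ab\times H^\se .$$
The two factors have no composition factor in common, so the natural map $H\to H^*$ is surjective. Its kernel $N(H)$ lies in every maximal normal subgroup of $H$. It is also the smallest normal subgroup whose quotient is the direct product of an abelian and a semisimple group. This class of groups is closed under quotients, so every epimorphism $H\to\bar H$ maps $N(H)$ onto $N(\bar H)$.

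For $d\ge d(H)$ we define
$$Q_H(d)=P_H(d)/P_{H^*}(d)>0.$$
By Lemma \ref{gas}, this is the probability that a random lift of a given generating $d$-tuple of $H^*$ generates $H$. The previous remark then shows that
\begin{equation}\label{mono}
Q_H(d)\le Q_{\bar H}(d)\quad\text{for every quotient $\bar H$ of $H$.}
\end{equation}

\begin{lemma}\label{goursat}
Let $J\le H^n$ project onto every coordinate. If $J\,N(H)^n=H^n$, then $J=H^n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. By induction $J$ is a subdirect product of $H^{n-1}$ and $H$. If $J$ is proper, Goursat's lemma provides a simple group $S$, possibly abelian, and epimorphisms $\alpha\colon H^{n-1}\to S$ and $\beta\colon H\to S$ such that $J$ lies in the proper subgroup $J_1=\{(u,v)\mid\alpha(u)=\beta(v)\}$. Each of the $n-1$ coordinate subgroups has normal image under $\alpha$, so this image is $1$ or $S$. Hence $\alpha$ is trivial on $N(H)^{n-1}$. Likewise $\beta$ is trivial on $N(H)$. Thus $J\,N(H)^n\le J_1$, a contradiction.
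\end{proof}

\section{Components in wreath products}

In this section and the next, $H$ and $K$ are finite groups and $K$ acts on the right, not necessarily faithfully, on a finite non-empty set $X$. The orbits are $O_1,\dots,O_o$, with representatives $x_1,\dots,x_o$. We write an element of $H\wr K=H^X\rtimes K$ as $g=(g|_x)_{x\in X}\,k$ and put $xg=xk$. Then $(gg')|_x=g|_x\,g'|_{xg}$. In particular $u\mapsto u|_x$ is a homomorphism on the stabilizer of $x$, and
\begin{equation}\label{conj}
(g^{-1}ug)|_{xg}=(g|_x)^{-1}\,u|_x\,g|_x\qquad\text{whenever }xu=x .
\end{equation}

Let $F$ be free of rank $d\ge1$, let $\pi\colon F\to K$ be an epimorphism and let $R=\ker\pi$. For $T\le K$ the subgroup $F_T=\pi^{-1}(T)$ is free of rank $|K:T|(d-1)+1$, by Schreier's formula. In particular the stabilizer $F_j$ of $x_j$ in $F$ has rank $|O_j|(d-1)+1$. If $\theta\colon F\to H\wr K$ is a lift of $\pi$, we call the homomorphisms
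$$\theta_j\colon F_j\to H,\qquad w\mapsto\theta(w)|_{x_j}$$
the \emph{components} of $\theta$. The next lemma says that they can be prescribed freely. It is a counting form of the classical correspondence between subgroups and wreath products (see for example \cite{RS}).

\begin{lemma}\label{schreier}
Let $N\trianglelefteq H$ and let $\bar\theta\colon F\to(H/N)\wr K$ be a lift of $\pi$. For each $j$ let $\phi_j\colon F_j\to H$ be a lift of the component $\bar\theta_j$. Then $\bar\theta$ has exactly $|N|^{|X|-o}$ lifts $\theta\colon F\to H\wr K$ with components $\phi_1,\dots,\phi_o$.
\end{lemma}

\begin{proof}
Consider the graph on $X$ with an edge $(x,s)$ from $x$ to $xs$ for each $x\in X$ and each $s$ in a basis of $F$. To lift $\bar\theta$ is to give every edge a label $\theta(s)|_x$ in the coset $\bar\theta(s)|_x$ of $N$. The element $\theta(w)|_x$ is the product of the labels along the path that starts at $x$ and spells $w$, an edge crossed backwards contributing its inverse label.

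Fix a spanning forest. It has $|X|-o$ edges, which can be labelled in $|N|^{|X|-o}$ ways. The group $F_j$ has a basis $\{w_\epsilon\}$ indexed by the edges $\epsilon$ of the component $O_j$ that lie outside the forest. The closed path of $w_\epsilon$ at $x_j$ crosses $\epsilon$ once, forwards, and otherwise stays in the forest. So $\theta_j(w_\epsilon)=u_\epsilon h_\epsilon v_\epsilon$, where $h_\epsilon$ is the label of $\epsilon$ and $u_\epsilon,v_\epsilon$ depend only on the labels of the forest. The equation $u_\epsilon h_\epsilon v_\epsilon=\phi_j(w_\epsilon)$ determines $h_\epsilon$. Its solution lies in the required coset because $\phi_j$ lifts $\bar\theta_j$.
\end{proof}

\begin{prop}\label{criterion}
A lift $\theta\colon F\to H\wr K$ of $\pi$ is surjective if and only if the induced map $F\to H^*\wr K$ and all the components of $\theta$ are surjective.
\end{prop}

\begin{proof}
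If $\theta$ is surjective, then $\theta(R)=H^X$ and the conditions hold. Conversely, assume them and let $J=\theta(R)\le H^X$. The first condition gives $J\,N(H)^X=H^X$. The projection of $J$ at $x_j$ is $\theta_j(R)$. It is normal in $\theta_j(F_j)=H$ and it supplements $N(H)$, so it lies in no maximal normal subgroup and equals $H$. By \eqref{conj}, $J$ projects onto $H$ at every point of $X$. Lemma \ref{goursat} yields $J=H^X$, and so $\theta$ is surjective.
\end{proof}

\begin{lemma}\label{star}
If $K$ has $o$ orbits and $f$ fixed points on $X$, then
$$(H\wr K)^\ab\cong K^\ab\times(H^\ab)^o,\qquad(H\wr K)^\se\cong K^\se\times(H^\se)^f .$$
In particular $(H\wr K)^*\cong(H^*\wr K)^*$.
\end{lemma}

\begin{proof}
The first isomorphism holds because abelianizing identifies the coordinates within each orbit. For the second, the coordinates at the fixed points split off as a direct factor $H^f$, so we may assume $f=0$. Consider an epimorphism from $H\wr K$ to a non-abelian simple group $S$. If it were non-trivial on $H^X$, then $H^X$, and hence some coordinate subgroup, would map onto $S$. This coordinate subgroup is conjugate to a different one, with which it commutes, so $S$ would be abelian. Therefore the epimorphism factors through $K$.
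\end{proof}

\section{Generators of a single wreath product}

\begin{thm}\label{wreath}
Let $m$ be the length of a shortest orbit of $K$ on $X$ and let $d\ge1$. Then $d(H\wr K)\le d$ if and only if
$$d(H^*\wr K)\le d\quad\text{and}\quad d(H)\le m(d-1)+1 .$$
In this case
\begin{equation}\label{prob}
P_{H\wr K}(d)=P_{H^*\wr K}(d)\prod_{j=1}^{o}Q_H\big(|O_j|(d-1)+1\big).
\end{equation}
\end{thm}

\begin{proof}
The two inequalities are necessary by Proposition \ref{criterion} and Schreier's formula. Assume that they hold, and let $\bar\theta\colon F\to H^*\wr K$ be any epimorphism. Its components $\bar\theta_j$ are surjective. Choose a lift $\theta\colon F\to H\wr K$ of $\bar\theta$ uniformly at random. By Lemma \ref{schreier} the components $\theta_j$ are independent, and each is uniformly distributed among the lifts of $\bar\theta_j$. By Lemma \ref{gas}, $\theta_j$ is surjective with probability $Q_H(|O_j|(d-1)+1)>0$. By Proposition \ref{criterion}, $\theta$ is surjective exactly when all the $\theta_j$ are. This proves \eqref{prob}, and with it $d(H\wr K)\le d$.
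\end{proof}

It remains to compute $d(H^*\wr K)$. For an abelian group $A$ let $d_p(A)$ be the rank of its Sylow $p$-subgroup. For a semisimple group $\Sigma$ let $t_S(\Sigma)$ be the number of its simple factors isomorphic to $S$.

\begin{lemma}\label{split}
If $A$ is finite abelian and $\Sigma$ is finite semisimple, then $d((A\times\Sigma)\wr K)$ is the largest of the numbers $d(A\wr K)$ and $d(S^{t_S(\Sigma)}\wr K)$.
\end{lemma}

\begin{proof}
These numbers are lower bounds, as they belong to quotients. Let $d\ge1$ be at least as large as all of them and fix $\pi\colon F\to K$. By Lemma \ref{gas}, $\pi$ has a surjective lift to each of these quotients. Together the lifts define $\theta\colon F\to(A\times\Sigma)\wr K$. The group $\theta(R)$ maps onto $A^X$ and onto each $(S^{t_S(\Sigma)})^X$. No two of these groups share a composition factor, so $\theta(R)$ is their direct product.
\end{proof}

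The abelian case is a standard application of the method of Gasch\"utz \cite{g2}; compare \cite{luc}. We write $Z^1(K,M)$ for the space of derivations, and $\dim$ for dimension over $\F_p$.

\begin{prop}\label{abelian}
Let $A$ be a finite abelian group and let $d\ge\max(1,d(K))$. Then $d(A\wr K)\le d$ if and only if
$$\dim Z^1(K,M)+d_p(A)\dim\Hom_K(\F_pX,M)\le d\cdot\dim M$$
for every prime $p$ and every irreducible $\F_pK$-module $M$.
\end{prop}

\begin{proof}
Put $B=A^X$ and fix generators $k_1,\dots,k_d$ of $K$. By Lemma \ref{gas}, we must decide whether $k_1b_1,\dots,k_db_d$ generate $A\wr K$ for some $b_i\in B$. Evaluation at $k_1,\dots,k_d$ identifies $Z^1(K,M)$ with an $\End_K(M)$-subspace of $M^d$.

A maximal subgroup supplementing $B$ is the preimage of a complement to an irreducible quotient of $B$, and complements correspond to derivations. So the elements $k_ib_i$ generate if and only if, for every irreducible $M$, the $\End_K(M)$-linear map
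$$\Hom_K(B,M)\to M^d/Z^1(K,M),\qquad\eta\mapsto(\eta(b_1),\dots,\eta(b_d))+Z^1(K,M)$$
is injective. Write the largest completely reducible quotient of $B$ as $\bigoplus_MM^{r_M}$. The $r_M$ projections onto $M$ form a basis of $\Hom_K(B,M)$ over $\End_K(M)$. By choosing the $b_i$ we can assign arbitrary images to these basis elements, for all $M$ at once. Hence suitable $b_i$ exist if and only if $\dim\Hom_K(B,M)\le d\cdot\dim M-\dim Z^1(K,M)$ for all $M$. Finally $B/pB\cong(\F_pX)^{d_p(A)}$.
\end{proof}

Now let $S$ be a non-abelian simple group, identified with $\inn S$. For $T\le K$ and a homomorphism $\alpha\colon T\to\out S$, put
$$E_\alpha=\{(a,k)\in\aut S\times T\mid aS=\alpha(k)\},$$
which is an extension of $S$ by $T$. Let $\mu$ be the M\"obius function of the subgroup lattice of $K$. For $U\le K$ and $d\ge\max(1,d(K))$ we define
\begin{equation}\label{y}
y_S(K,U,d)=\frac1{|\aut S|}\sum_{U\le T\le K}\mu(U,T)
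\sum_{\substack{\alpha\colon T\to\out S\\ \alpha(U)=1}}
\frac{\varphi_{E_\alpha}\big(|K:T|(d-1)+1\big)}{\varphi_T\big(|K:T|(d-1)+1\big)} .
\end{equation}
For $K=1$ this is Hall's number $\varphi_S(d)/|\aut S|$. We denote by $z_X(U)$ the number of points of $X$ whose stabilizer is exactly $U$.

\begin{prop}\label{simple}
Let $d\ge\max(1,d(K))$. Then $d(S^t\wr K)\le d$ if and only if
$$t\cdot z_X(U)\le y_S(K,U,d)$$
for every point stabilizer $U$.
\end{prop}

\begin{proof}
Replacing $X$ by $t$ disjoint copies of itself, we may assume $t=1$. Fix $\pi\colon F\to K$ and let $\Y$ be the finite set of normal subgroups $Y$ of $R$ with $R/Y\cong S$. The group $K=F/R$ acts on $\Y$ by conjugation. Let $\Y_0$ be the $K$-invariant subset of those $Y$ for which the normalizer $N_F(Y)$ induces only inner automorphisms on $R/Y$.

We first show that $\pi$ has a surjective lift to $S\wr K$ if and only if the $K$-set $X$ embeds in $\Y_0$. For a lift $\theta$, let $Y_x=\{r\in R\mid\theta(r)|_x=1\}$. By \eqref{conj} we have $Y_{xk}=Y_x^k$. By Lemma \ref{hall}, $\theta$ is surjective if and only if the $Y_x$ are pairwise distinct members of $\Y$. In that case $N_F(Y_x)$ is the stabilizer of $x$ in $F$. An element $w$ of this stabilizer acts on $R/Y_x\cong S$ as conjugation by $\theta(w)|_x$, so $x\mapsto Y_x$ embeds $X$ in $\Y_0$.

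Conversely, let $\iota\colon X\to\Y_0$ be an embedding. Conjugation defines homomorphisms $\phi_j\colon F_j\to\inn(R/\iota(x_j))\cong S$ with $R\cap\ker\phi_j=\iota(x_j)$. By Lemma \ref{schreier}, with $N=H=S$, some lift $\theta$ has components $\phi_j$. Then $Y_x=\iota(x)$ for all $x$, and $\theta$ is surjective.

Each orbit isomorphic to $K/U$ contains exactly $|N_K(U):U|$ points with stabilizer $U$, and other orbits contain none. Hence $X$ embeds in $\Y_0$ if and only if $z_X(U)\le z_{\Y_0}(U)$ for every point stabilizer $U$. In view of Lemma \ref{gas}, it remains to prove that
\begin{equation}\label{count}
z_{\Y_0}(U)=y_S(K,U,d).
\end{equation}
For $T\ge U$, let $c(T)$ be the number of $Y\in\Y$ that are fixed by $T$ and such that $F_U$ induces only inner automorphisms on $R/Y$. M\"obius inversion gives $z_{\Y_0}(U)=\sum_{T\ge U}\mu(U,T)c(T)$.

Such a subgroup $Y$, together with an isomorphism $R/Y\to S$, determines by conjugation a homomorphism $\psi\colon F_T\to\aut S$ with $\psi(R)=\psi(F_U)=S$. Every such $\psi$ arises exactly once, because $C_{\aut S}(S)=1$ implies that $\psi$ is determined by its restriction to $R$. So there are $|\aut S|\,c(T)$ of these homomorphisms. Each induces a homomorphism $\alpha\colon T\to\out S$ with $\alpha(U)=1$. Those inducing a given $\alpha$ correspond, through $w\mapsto(\psi(w),\pi(w))$, to the surjective lifts to $E_\alpha$ of $\pi\colon F_T\to T$. Counting these lifts by Lemma \ref{gas}, we obtain \eqref{count}.
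\end{proof}

For the applications it is convenient to have two upper bounds that avoid \eqref{y}. The relevance of isomorphic orbits was already visible in the description of maximal subgroups in \cite[Section 2]{BM}.

\begin{prop}\label{bounds}
Let $\Sigma$ be a finite semisimple group and let $d\ge\max(1,d(K))$.
\begin{enumerate}
\item If $d(\Sigma^{a(O)})\le|O|(d-1)+1$ for every orbit $O$, then $d(\Sigma\wr K)\le d+1$.
\item Suppose that $K$ is faithful and transitive of degree $n$ and that $d\ge2$. If $d(\Sigma)+\log_{60}(2n)\le n(d-1)+1$, then $d(\Sigma\wr K)\le d$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Number the orbits so that $O_1,\dots,O_r$ represent the distinct isomorphism types, and put $H_j=\Sigma^{a(O_j)}$. Then $\Sigma\wr K\cong B\rtimes K$, where $B=\prod_{j\le r}H_j^{O_j}$. Apply Lemma \ref{schreier} to each $H_j\wr_{O_j}K$, with the same $\pi$. This gives a lift $\theta\colon F\to B\rtimes K$ whose component at $x_j$ maps onto $H_j$ for every $j\le r$.

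Let $b\in B$ be trivial outside $x_1,\dots,x_r$, with $b|_{x_j}$ non-trivial in every simple factor of $H_j$. We claim that $J=B\cap\langle\theta(F),b\rangle$ equals $B$. The projection of $J$ at $x_j$ is normal in $H_j$ and contains $b|_{x_j}$, so it is $H_j$. By \eqref{conj} the same holds at every point of $O_j$.

If $J\ne B$, then by Lemma \ref{hall} the projections of $J$ to two simple factors have the same kernel. These factors must lie at distinct points $x\in O_j$ and $x'\in O_{j'}$. If $g\in\theta(F)$ has image $k\in K$, then $gbg^{-1}\in J$ is non-trivial in the first factor exactly when $xk=x_j$, and in the second exactly when $x'k=x_{j'}$. Hence
$$\{k\in K\mid xk=x_j\}=\{k\in K\mid x'k=x_{j'}\}.$$
These sets are right cosets of $K_x$ and $K_{x'}$, so $K_x=K_{x'}$. Therefore $j=j'$, and then $x=x'$, a contradiction.

(2) By Lemma \ref{split} we may assume $\Sigma=S^t$. We use two results on a non-cyclic finite group $L$ with a unique minimal normal subgroup $N$. First, $d(L)=\max(2,d(L/N))$ by \cite{LM}. Second, $P_L(d)\ge\frac12P_{L/N}(d)$ for all $d\ge d(L)$ by \cite{DL2}. Applied to $L=S\wr K$, they show that $\pi$ has at least $\frac12|S|^{nd}$ surjective lifts to $L$.

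Let $U$ be the stabilizer of $x_1$ and let $y=y_S(K,U,d)$. The component of a surjective lift is determined by its restriction to $R$, and by \eqref{count} there are at most $|\aut S|\,y$ such restrictions. By Lemma \ref{schreier} each component belongs to $|S|^{n-1}$ lifts. Using $|S|\ge60$ and Lemma \ref{hall}, we get
$$y\ge\frac{|S|^{n(d-1)+1}}{2|\aut S|}\ge n\,\frac{|S|^{d(\Sigma)}}{|\aut S|}\ge nt\ge t\cdot z_X(U).$$
Now Proposition \ref{simple} applies.
\end{proof}

\section{Generators of iterated wreath products}

We return to the notation of the introduction. For an inverse limit of finite groups under surjective maps, the number of generators is the supremum of those of the finite groups. So the results of the previous section on numbers of generators apply to $A_i$ and $\Sigma_i$ by truncating the products. The values $d_p(A_i)$ and $t_S(\Sigma_i)$ may be infinite, and we agree that $\infty\cdot0=0$.

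\begin{thm}\label{explicit}
Let $d\ge1$ and put $e_i=1+(d-1)m_1\cdots m_{i-1}$. The following are equivalent.
\begin{enumerate}
\item $d(W_\infty)\le d$.
\item $d(V_i)\le e_i$ for every $i$.
\item For every $i$ we have $d(G_i)\le e_i$ and
\begin{align*}
\dim Z^1(G_i,M)+d_p(A_{i+1})\dim\Hom_{G_i}(\F_pX_i,M)&\le e_i\dim M,\\
t_S(\Sigma_{i+1})\,z_{X_i}(U)&\le y_S(G_i,U,e_i),
\end{align*}
for all primes $p$, irreducible $\F_pG_i$-modules $M$, non-abelian finite simple groups $S$ and point stabilizers $U$ of $G_i$.
\end{enumerate}
\end{thm}

\begin{proof}
For $i\le l$ let $W_{i,l}=G_l\wr\cdots\wr G_i$, and let $W_{l+1,l}=1$. The permutational wreath product is associative, so $W_{i,l}=W_{i+1,l}\wr G_i$. Put $V_{i,l}=W_{i+1,l}^*\wr G_i$. By Lemma \ref{star} and downward induction on $i$,
$$W_{i,l}^*\cong\prod_{j=i}^{l}(G_j^\ab)^{o_i\cdots o_{j-1}}\times\prod_{j=i}^{l}(G_j^\se)^{f_i\cdots f_{j-1}},$$
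and therefore $V_i=\varprojlim_lV_{i,l}$.

Since $e_{i+1}=m_i(e_i-1)+1$, Theorem \ref{wreath} says that $d(W_{i,l})\le e_i$ if and only if $d(V_{i,l})\le e_i$ and $d(W_{i+1,l})\le e_{i+1}$. Hence $d(W_l)\le d$ if and only if $d(V_{i,l})\le e_i$ for all $i\le l$. Requiring this for every $l$ gives the equivalence of (1) and (2). The equivalence of (2) and (3) follows from Lemma \ref{split} and Propositions \ref{abelian} and \ref{simple}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If every $G_i$ is trivial, both sides are $0$. Otherwise both sides are at least $1$, and condition (2) of Theorem \ref{explicit} says exactly that the right-hand side is at most $d$.
\end{proof}

In the next two proofs we use the inequality
\begin{equation}\label{easy}
d(A_{i+1}\wr G_i)\le d(G_i)+o_i\,d(A_{i+1}),
\end{equation}
obtained by placing generators of $A_{i+1}$ at one point of each orbit.

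\begin{proof}[Proof of Theorem \ref{char}]
Fix $i$ and write $\nu=m_1\cdots m_{i-1}$. Suppose that $d(W_\infty)\le d$, with $d\ge1$. Then (1) holds because $A_1$ is the abelianization of $W_\infty$. Theorem \ref{explicit} gives $d(V_i)\le d\nu$, and (2) follows. For each orbit $O$ the group $\Sigma_{i+1}^{a(O)}\wr_OG_i$ is a quotient of $V_i$, so (3) follows from Theorem \ref{wreath}.

Conversely, assume (1)--(3). The group $A_{i+1}^{o_i}$ is a direct factor of $A_1$, so $o_i\,d(A_{i+1})\le d$, and \eqref{easy} gives $d(A_{i+1}\wr G_i)\le d\nu+d$. Proposition \ref{bounds}(1), applied with $d\nu+1$ in place of $d$, gives $d(\Sigma_{i+1}\wr G_i)\le d\nu+2$. By Lemma \ref{split} we have $d(V_i)\le2d\nu+1$. Hence $d(W_\infty)\le2d+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{trans}]
Here $\Sigma_{i+1}=G_{i+1}^\se$. Theorem \ref{main} gives $d(W_\infty)\ge\lambda$. Moreover $\lambda\ge2$, since either $G_2$ is not cyclic, or $A_2\ne1$ and $A_2\wr G_1$ is not abelian. Thus $\lambda\ge D$. Fix $i$ and write $\nu=n_1\cdots n_{i-1}$.

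For (1) and (2) we may assume $\lambda<\infty$. Put $e=1+(\lambda-1)\nu\ge2$. By the definition of $\lambda$,
$$d(G_i)\le d(A_{i+1}\wr G_i)\le e\quad\text{and}\quad d(G_{i+1}^\se)\le d(G_{i+1})\le n_i(e-1)+1 .$$
Lemma \ref{split} and Proposition \ref{bounds}(1) give $d(V_i)\le e+1\le1+\lambda\nu$, which proves (1). Under the hypothesis of (2), Proposition \ref{bounds}(2) gives $d(V_i)\le e$, which proves (2).

For (3) we may assume $D<\infty$. We first show that $\lambda=D$, that is, $d(A_{i+1}\wr G_i)\le1+(D-1)\nu$ for $i\ge2$. By \eqref{easy} the left-hand side is at most $D+d(A_2)$. Also $d(A_2)\le D$, as $A_2$ is a quotient of $A_2\wr G_1$. If $\nu\ge3$ we are done, because $2D\le1+3(D-1)$. If $\nu=2$, then $G_1=C_2$. Proposition \ref{abelian}, applied to the module $\F_p$ on which the generator acts as $-1$, gives $1+d_p(A_2)\le D$ for all $p$. So $D+d(A_2)\le1+2(D-1)$, as needed. Finally
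$$d(G_{i+1}^\se)+\log_{60}(2n_i)\le D+n_i-1\le1+(D-1)n_i,$$
and (2) applies.
\end{proof}

We now show that the semisimple factors cannot be omitted from Theorem \ref{main}, even for two transitive groups. Let $S=\alt(5)$, $G_1=C_2$ and $G_2=S^t$. The known values of the Eulerian functions (cf.\ \cite{hall}) are
$$\varphi_S(2)=2280,\qquad\varphi_S(3)=200160,\qquad\varphi_{S\times C_2}(2)=\varphi_{\sym(5)}(2)=6840 .$$
By Lemma \ref{hall}, $d(S^t)=2$ for $1\le t\le19$ and $d(S^t)=3$ for $20\le t\le1668$. In both ranges $\lambda=2$. Formula \eqref{y} gives
$$y_S(C_2,1,2)=\frac1{120}\Big(200160-\frac{6840+6840}{3}\Big)=1630 .$$
Both points have trivial stabilizer, so by Proposition \ref{simple} the group $S^t\wr C_2$ is $2$-generated if and only if $t\le815$. Since $60=5\cdot12$, both $S^{815}$ and $S^{816}$ have faithful transitive actions of degree $60^{815}$. It follows that $d(W_\infty)$ is not determined by the degrees $n_i$, the groups $G_i^\ab$ and the numbers $d(G_i)$ and $d(A_{i+1}\wr G_i)$.

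\section{Random generation of iterated wreath products}

For a profinite group $G$ and $d\ge d(G)$, define $P_G(d)$ and $Q_G(d)$ as the infima of the corresponding numbers over the finite continuous quotients of $G$. Then $P_G(d)$ is the Haar measure of the set of generating $d$-tuples.

\begin{prop}\label{product}
If $d\ge\max(1,d(W_\infty))$, then
$$P_{W_\infty}(d)=P_{V_1}(d)\prod_{i\ge2}\ \prod_{\Omega}Q_{V_i}\big(|\Omega|(d-1)+1\big),$$
where $\Omega$ runs over the orbits of $W_{i-1}$ on $X_{i-1}\times\dots\times X_1$.
\end{prop}

\begin{proof}
These orbits are the products of one orbit of each of $G_{i-1},\dots,G_1$. By Lemma \ref{star}, dividing \eqref{prob} by $P_{(H\wr K)^*}(d)$ gives
$$Q_{H\wr K}(d)=Q_{H^*\wr K}(d)\prod_jQ_H\big(|O_j|(d-1)+1\big).$$
Apply \eqref{prob} to $W_l=W_{2,l}\wr G_1$, and then apply the last identity successively to $W_{i,l}=W_{i+1,l}\wr G_i$ for $i=2,\dots,l$. Setting $V_{i,l}=1$ for $i>l$, we obtain
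$$P_{W_l}(d)=P_{V_{1,l}}(d)\prod_{i\ge2}\ \prod_\Omega Q_{V_{i,l}}\big(|\Omega|(d-1)+1\big).$$
All the factors lie in $(0,1]$, and by \eqref{mono} they do not increase with $l$. The result follows by applying the monotone convergence theorem to their logarithms.
\end{proof}

\begin{cor}
Let $G$ be a finite perfect permutation group without fixed points, and let $G_i=G$ for all $i$. Then $d(W_\infty)=d(G\wr G)$, and $P_{W_\infty}(d)>0$ for every $d\ge d(G\wr G)$.
\end{cor}

\begin{proof}
Every $V_i$ is the finite group $V=G^\se\wr G$, so $d(W_\infty)=d(V)\ge2$ by Theorem \ref{main}. The first claim follows from $d(V)\le d(G\wr G)\le d(W_\infty)$.

Let $d\ge d(V)$. All the factors in Proposition \ref{product} are positive, since $V$ is finite. If $V$ has $b$ maximal subgroups, then $1-Q_V(e)\le1-P_V(e)\le b\,2^{-e}$. If $G$ has $o$ orbits, then $W_{i-1}$ has $o^{i-1}$ orbits, each of length at least $2^{i-1}$. The series $\sum_io^{i-1}2^{-2^{i-1}}$ converges, so the infinite product is positive.
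\end{proof}

\begin{thebibliography}{99}

\bibitem{bhat} M. Bhattacharjee, \emph{The probability of generating certain profinite groups by two elements}, Israel J. Math. \textbf{86} (1994), 311--329.

\bibitem{bond} I. V. Bondarenko, \emph{Finite generation of iterated wreath products}, Arch. Math. (Basel) \textbf{95} (2010), 301--308.

\bibitem{BM} M. Burger and S. Mozes, \emph{Topological finite generation of compact open subgroups of universal groups}, arXiv:1703.10101.

\bibitem{DVL} F. Dalla Volta and A. Lucchini, \emph{Generation of almost simple groups}, J. Algebra \textbf{178} (1995), 194--223.

\bibitem{DL} E. Detomi and A. Lucchini, \emph{Characterization of finitely generated infinitely iterated wreath products}, Forum Math. \textbf{25} (2013), 867--886.

\bibitem{DL2} E. Detomi and A. Lucchini, \emph{Probabilistic generation of finite groups with a unique minimal normal subgroup}, J. London Math. Soc. (2) \textbf{87} (2013), 689--706.

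\bibitem{g1} W. Gasch\"utz, \emph{Zu einem von B. H. und H. Neumann gestellten Problem}, Math. Nachr. \textbf{14} (1955), 249--252.

\bibitem{g2} W. Gasch\"utz, \emph{Die Eulersche Funktion endlicher aufl\"osbarer Gruppen}, Illinois J. Math. \textbf{3} (1959), 469--476.

\bibitem{hall} P. Hall, \emph{The Eulerian functions of a group}, Quart. J. Math. Oxford \textbf{7} (1936), 134--151.

\bibitem{lu} J. Lu, \emph{Generation of iterated wreath products constructed from almost simple groups}, arXiv:2602.03830.

\bibitem{LQ} J. Lu and M. Quick, \emph{Generation of iterated wreath products constructed from alternating, symmetric and cyclic groups}, Internat. J. Algebra Comput. \textbf{35} (2025), 713--731.

\bibitem{luc} A. Lucchini, \emph{Generating wreath products and their augmentation ideals}, Rend. Sem. Mat. Univ. Padova \textbf{98} (1997), 67--87.

\bibitem{LM} A. Lucchini and F. Menegazzo, \emph{Generators for finite groups with a unique minimal normal subgroup}, Rend. Sem. Mat. Univ. Padova \textbf{98} (1997), 173--191.

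\bibitem{quick} M. Quick, \emph{Probabilistic generation of wreath products of non-abelian finite simple groups, II}, Internat. J. Algebra Comput. \textbf{16} (2006), 493--503.

\bibitem{RS} L. Ribes and B. Steinberg, \emph{A wreath product approach to classical subgroup theorems}, Enseign. Math. (2) \textbf{56} (2010), 49--72.

\bibitem{wor} A. Woryna, \emph{The rank and generating set for inverse limits of wreath products of Abelian groups}, Arch. Math. (Basel) \textbf{99} (2012), 557--565.

\end{thebibliography}

\end{document}
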